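\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bone}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Knudsen gas in a rough corridor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a light ray undergoing Lambertian reflections in a stationary ergodic planar tube, or between stationary ergodic rough plates in any dimension, when the walls leave a straight corridor open. For almost every realization of the walls, the horizontal position of the ray, scaled by $\sqrt{t\log t}$, converges to Brownian motion. The diffusivity is an explicit function of the widths of the corridors and the mean width of the channel.
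\end{abstract}

\maketitle

\section{Introduction}

We prove a superdiffusive invariance principle for a light ray trapped between rough random walls. At each collision the ray takes a new direction from the Lambertian (cosine) distribution. In the theory of rarefied gases this rule is Knudsen's law, and the process is called the Knudsen stochastic billiard.

In the plane, the result can be described informally as follows. Take a stationary ergodic horizontal tube of mean width $A$. It may have overhangs and islands. Suppose that it contains an infinite horizontal strip, and let $w_1,\dots,w_j$ be the widths of the maximal such strips. Then, for almost every tube, the horizontal coordinate $\bar X$ of the ray satisfies
\begin{equation}\label{intro}
\Big\{\frac{\bar X_{nt}}{\sqrt{n\log n}},\,t\ge0\Big\}\Longrightarrow\{\sigma B_t,\,t\ge0\},
\qquad \sigma^2=\frac{w_1^2+\dots+w_j^2}{\pi A},
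\end{equation}
where $B$ is standard Brownian motion. The same holds between rough plates in any dimension; in $\R^3$ the factor $1/\pi$ becomes $1/4$. The walls need only be Lipschitz and satisfy a local irreducibility condition. We assume no mixing, and nothing about how often the walls come close to the strips.

The problem comes from the work of Comets, Popov, Sch\"utz and Vachkovskaia. In \cite{CPSV10} they proved a quenched invariance principle, with scaling $\sqrt t$, for random tubes in which the horizontal step has a finite stationary second moment. This is automatic for tubes in dimension three and higher. They also showed that the moment is infinite for every planar tube containing a strip \cite[Prop.~2.2]{CPSV10}, and this case was set aside again in \cite[Rem.~2.4]{CPSV10b}. As far as we know, the behavior of the ray in such tubes has remained open. Formula \eqref{intro} settles it under the standing hypotheses of \cite{CPSV10}.

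For flat walls, the logarithmic correction was established by B\"orgers, Greengard and Thomann \cite{BGT}; see also Golse \cite{Golse}. Straight channels whose reflection law models a microscopic structure of the wall are treated in \cite{CFZ,BKT}. In all these models the channel looks the same at every point, so there is no environment to homogenize.

Burdzy and Gauthier \cite{BG} allowed the width to vary, in a thin perturbed annulus. They found that the drift and the variance are produced, to leading order, by grazing flights spread over logarithmically many scales, and that these flights feel only the width of the tube. They then identified the limit through its martingale problem. This idea is our starting point. Their walls are smooth and nearly circular, which lets them compute the mean and variance of a step from each point. No such pointwise formulas are available for rough walls. We do the computation inside the Dirichlet form instead, and the corridors take over the role of the width.

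Formulas in which corridors contribute the squares of their widths are familiar from the periodic Lorentz gas with infinite horizon \cite{Bleher,SV}. The scaling $\sqrt{t\log t}$ has also been obtained recently for long-range walks on $\mathbb Z^d$ with jump rates equal to $|x-y|^{-d-2}$ times a random conductance \cite{BD,CGW}. There, long jumps are available from every site. In our model they may be available only from rare tips of the walls, and the main difficulty is to show that they nevertheless raise the conductivity by a logarithmic factor.

Two of our tools are classical. One is the Carleson packing property of the scales at which a set is porous, in the spirit of \cite{DS}. The other is Nash's entropy method \cite{Nash}; see \cite{Barlow} for its use in random media. We do not construct a corrector.

\subsection{Organization of the paper}
Sections \ref{sec2}--\ref{sec3} deal with one fixed channel, with no stationarity assumption, and show that a corridor forces displacements of order $\sqrt{t\log t}$. Sections \ref{sec4}--\ref{sec5} add stationarity and identify the limit. The central estimate is Proposition \ref{coercive}, a Poincar\'e inequality with a logarithmic gain, which may be useful elsewhere.

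\section{Reflections in a fixed channel: model and results}\label{sec2}

Fix $k\ge1$. Points of $\R^{k+1}$ are written $z=(\bar z,y)$, with horizontal part $\bar z\in\R^k$ and height $y$. Let $\gamma$ be the volume of the unit ball of $\R^k$. A \emph{channel} is an open set $D\subset\R^{k+1}$. We write $O$ for its complement, $\Gamma$ for its boundary, and $\nu$ for the surface measure on $\Gamma$. We make the following assumptions.

\begin{enumerate}
\item[\textbf{H1}:] $D\subset\R^k\times(-H,H)$ for some $H<\infty$. There are $r_0,L>0$ such that for each $z\in\Gamma$, in suitable orthonormal coordinates, $D\cap B(z,r_0)$ is the part of the ball $B(z,r_0)$ above the graph of an $L$-Lipschitz function.
\item[\textbf{H2}:] $D\supset\R^k\times[-w,w]$ for some $w>0$.
\end{enumerate}

A point $z\in\Gamma$ is \emph{regular} if $\Gamma$ has a tangent plane there; $\nu$-almost every point is regular. Let $\mathbf n(z)$ be the inner unit normal. The ray moves with speed 1. It leaves a regular point $z$ in a direction $v\in\Sp^k$ with density $\gamma^{-1}(v\cdot\mathbf n(z))^+$, independently of the past. The reflection points $\xi_0,\xi_1,\dots$ form a Markov chain with kernel $K$. We write $\P_z$ and $\E_z$ when $\xi_0=z$. The last assumption is a local Doeblin condition.

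\begin{enumerate}
\item[\textbf{H3}:] There are $n_0$ and $c_0>0$ such that for every regular $z$,
\[
\sum_{n=1}^{n_0}K^n(z,dz')\ge c_0\,\bone\{|\bar z'-\bar z|\le2\}\,\nu(dz').
\]
\end{enumerate}

\begin{remark}\label{rem}
(i) The basic example is $D=\{-f_-(\bar z)<y<f_+(\bar z)\}$, where $f_\pm:\R^k\to[2w,H]$ are arbitrary Lipschitz functions. Sufficiently steep segments joining the two walls lie in $D$ and are uniformly transversal to both. So $K$ has a density bounded below for such pairs of points, and iteration gives \textbf{H3}.

(ii) It is enough to know \textbf{H3} for $\nu$-a.e.\ $z$. Indeed, by Lemma \ref{crofton} the first step is absolutely continuous and has bounded length with probability at least $1/2$, and \textbf{H3} can be iterated.

(iii) For the planar tubes of \cite{CPSV10}, Conditions L, R and P of that paper imply \textbf{H1} and \textbf{H3}; see \cite[Rem.~2.4]{CPSV10b}.
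\end{remark}

To avoid parity problems, we let $Z_t$ be the chain $\xi$ run with independent exponential holding times of mean 1. Its semigroup is $P_t=e^{t(K-1)}$. Put $a(t)=\sqrt{t\log t}$ for $t\ge4$ and $a(t)=a(4)$ for $t<4$. In Sections \ref{sec2}--\ref{sec3}, the constants $c,C>0$ depend only on $k$ and the constants in \textbf{H1}--\textbf{H3}. The symbol $\|\cdot\|$ is the $L^2$ norm, with respect to $\nu$ on $\Gamma$ and Lebesgue measure on $\R^k$.

\begin{theorem}\label{fixed}
Assume \textbf{H1}--\textbf{H3}. For all regular $z$ and all $t\ge0$:
\begin{enumerate}
\item[(i)] $\E_z|\bar Z_t-\bar z|^{1/4}\le Ca(t)^{1/4}$;
\item[(ii)] the law of $Z_t$ under $\P_z$ is the sum of a measure $g\nu$, with $g\ge0$ and $\|g\|^2\le Ca(t)^{-k}$, and a positive measure of mass at most $Ce^{-ct}$.
\end{enumerate}
\end{theorem}

By (ii), $\P_z(|\bar Z_t-\bar z|\le\eta a(t))\le C\eta^{k/2}+Ce^{-ct}$ whenever $\eta a(t)\ge1$. So $a(t)$ is the exact order of the displacement. The theorem is proved at the end of Section \ref{sec3}.

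\section{Reflections in a fixed channel: proofs}\label{sec3}

We record two consequences of \textbf{H1}--\textbf{H2}. First, since $\Gamma$ projects onto $\R^k$,
\begin{equation}\label{area}
c\le\nu\{z:|\bar z-x|\le1/2\}\le\nu\{z:|\bar z-x|\le1\}\le C,\qquad x\in\R^k.
\end{equation}
Second, every point of $O$ is the vertex of an open truncated cone of fixed shape and size contained in $O$. In particular, there are $c_1,\rho_0\in(0,1)$ such that
\begin{equation}\label{cork}
O\cap B(z,\rho)\text{ contains a ball of radius }c_1\rho,\qquad z\in O,\ \rho\le\rho_0.
\end{equation}

We parametrize oriented non-vertical lines by
\[
u\mapsto(ue+p,\,q+su),\qquad e\in\Sp^{k-1},\quad p\in e^\perp\subset\R^k,\quad s,q\in\R,
\]
and give them the measure
\[
d\lambda=\gamma^{-1}(1+s^2)^{-(k+2)/2}\,de\,ds\,dp\,dq .
\]
For $k=1$, $de$ is the counting measure on $\{-1,1\}$ and $e^\perp$ is a point of mass 1. The \emph{chords} $\chi$ of a line are the components of its intersection with $D$. A chord has an initial point $\chi^-$, a final point $\chi^+$ and a horizontal length $|\chi|$. We put $\nabla_\chi f=f(\chi^+)-f(\chi^-)$. For fixed $e$ and $s\neq0$, and $h\ge0$,
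\begin{equation}\label{partition}
|\chi|\le\frac{2H}{|s|},\qquad\iint\sum_\chi\int_\chi h\,du\,dp\,dq=\int_Dh(z)\,dz .
\end{equation}

The following facts are standard; compare \cite{CPSV09}.

\begin{lemma}\label{crofton}
(i) For regular $z$, $K(z,\cdot)$ is a probability measure, absolutely continuous with respect to $\nu$. The first flight has slope in $[-s,s]$ with probability at most $Cs$. Hence $\P_z(|\bar\xi_1-\bar z|>r)\le C/r$.

(ii) The measure $\mu(dz,dz')=\nu(dz)K(z,dz')$ is symmetric, and for $G\ge0$,
\[
\int G\,d\mu=\int\sum_\chi G(\chi^-,\chi^+)\,d\lambda .
\]
\end{lemma}

\begin{proof}
(i) Every non-horizontal ray leaves $D$. Radial projection from $z$ is locally Lipschitz on $\Gamma\setminus\{z\}$, so it maps $\nu$-null sets to null sets of directions. The remaining claims hold because the direction has a bounded density and $|\chi|\le 2H/|s|$.

(ii) Fix a direction $v$ and apply the area formula to the orthogonal projection of $\Gamma$ on $v^\perp$. Almost every line with direction $v$ meets $\Gamma$ only at regular points, and transversally. The measure $(v\cdot\mathbf n)^+d\nu$ corresponds to Lebesgue measure on $v^\perp$, each line being counted once for each initial point of a chord. For $v=(e,s)/\sqrt{1+s^2}$ we have $dv=(1+s^2)^{-(k+1)/2}de\,ds$, and Lebesgue measure on $v^\perp$ is $(1+s^2)^{-1/2}dp\,dq$. This gives the formula. Symmetry follows by reversing the lines.
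\end{proof}

Thus $K$ is a self-adjoint contraction of $L^2(\nu)$, with Dirichlet form
\[
\cE(f,g)=\int f\,(g-Kg)\,d\nu=\frac12\int\sum_\chi\nabla_\chi f\,\nabla_\chi g\,d\lambda,
\qquad \cE(f):=\cE(f,f)\le2\|f\|^2 .
\]
A function on $\R^k$ will also be regarded as a function of $z$ that depends only on $\bar z$.

Fix a smooth probability density $\zeta$ on $\R^k$, supported in the unit ball and positive on $\{|x|\le1/2\}$. For $f\in L^2(\nu)$ define
\begin{equation}\label{defF}
m(x)=\int\zeta(x-\bar z)\,\nu(dz),\qquad F(x)=\frac1{m(x)}\int\zeta(x-\bar z)f(z)\,\nu(dz).
\end{equation}
By \eqref{area}, $m\ge c$, and $m$ and its derivatives are bounded. Also $\|F\|\le C\|f\|$ and $\|F\|_{L^1(\R^k)}\le C\|f\|_{L^1(\nu)}$.

\begin{lemma}\label{smooth}
We have $\|f\|^2\le C\|F\|^2+C\cE(f)$ and
\[
\int(f-F)^2d\nu+\cE(F)+\sum_{1\le|\iota|\le k}\|\partial^\iota F\|^2\le C\cE(f).
\]
\end{lemma}

\begin{proof}
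Let $d(z)=\int_{|\bar z'-\bar z|\le2}(f(z')-f(z))^2\nu(dz')$. Since $\nu$ is invariant, the triangle inequality gives $\int\E_z(f(\xi_n)-f(z))^2\nu(dz)\le2n^2\cE(f)$. So $\int d\,d\nu\le C\cE(f)$ by \textbf{H3}. Write
\[
F(x)-f(z)=\int\frac{\zeta(x-\bar z')}{m(x)}\,(f(z')-f(z))\,\nu(dz')
\]
and differentiate in $x$. For $|x-\bar z|\le1$ we obtain
\[
|F(x)-f(z)|^2+\sum_{1\le|\iota|\le k}|\partial^\iota F(x)|^2\le Cd(z).
\]
Taking $x=\bar z$ bounds $\int(f-F)^2d\nu$, hence also $\cE(f-F)$ and $\cE(F)$. Integrating against $\zeta(x-\bar z)\,dx\,\nu(dz)$ gives the other bounds.
\end{proof}

For smooth $G$ on $\R^k$ with $G,\nabla G\in L^2$, let $\osc_\rho(x,e)=\sup_{|t|\le\rho}|G(x+te)-G(x)|$ and
\begin{gather*}
\alpha_G(\rho)=\frac1{\rho^2}\iint|G(x+\rho e)-G(x)|^2dx\,de,\qquad
\beta_G(\rho)=\frac1{\rho^2}\iint\osc_\rho(x,e)^2dx\,de,\\
N(G)=\int_1^\infty\alpha_G(\rho)\frac{d\rho}\rho .
\end{gather*}
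Note that $N(G)\le C\|G\|^2<\infty$.

\begin{lemma}\label{osc}
We have $\alpha_G+\beta_G\le C\|\nabla G\|^2$ and, for $b>0$,
\[
\int_1^\infty\beta_G(br)\frac{dr}r\le CN(G)+C(1+|\log b|)\|\nabla G\|^2 .
\]
\end{lemma}

\begin{proof}
The bound on $\alpha_G$ is clear. For $0\le t\le\rho$, the binary expansion of $t/\rho$ gives
\[
|G(x+te)-G(x)|\le\sum_{i\ge0}\max_{0\le j<2^i}\big|G(x+(j+1)2^{-i}\rho e)-G(x+j2^{-i}\rho e)\big|.
\]
Bounding the square of each maximum by the sum of squares, we get $\beta_G(\rho)^{1/2}\le2\sum_i2^{-i/2}\alpha_G(2^{-i}\rho)^{1/2}$. Hence $\beta_G(\rho)\le C\sum_i2^{-i/2}\alpha_G(2^{-i}\rho)$. Finally,
\[
\int_1^\infty\alpha_G(2^{-i}br)\frac{dr}r\le N(G)+C(i+|\log b|)\|\nabla G\|^2.\qedhere
\]
\end{proof}

We next look at sections of $D$ by vertical planes. Fix $0<\eps\le\min(w,\rho_0)/2$ and $\tau\in(0,1)$. The intervals $J_j=[j\tau,(j+1)\tau]$, $j\in\mathbb Z$, that are contained in $[-H-1,H+1]$ will be called \emph{levels}. Given $e$, $p\in e^\perp$ and a compact interval $I$, define
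\begin{align*}
\cL_j&=\{u\in\R:\{ue+p\}\times J_j\subset O\},\\
h_\pm&=\min\{y>0:(ue+p,\pm y)\in O\text{ for some }u\in I\}\in[w,H].
\end{align*}
Let $I^+$ be the closed 1-neighborhood of $I$. We call $p$ \emph{thick for} $I$ if there are levels $J_j\subset(0,h_++2\eps]$ and $J_{j'}\subset[-h_--2\eps,0)$ such that $\cL_j$ and $\cL_{j'}$ both meet $I^+$. In words, the obstacles nearest to the corridor are nearly matched in height by obstacles of definite thickness.

\begin{lemma}\label{thick}
For all $\eps$ as above and $\eta>0$ there is $\tau$ with the following property. For every $e$, every $I$ and every unit cube of $e^\perp$, the points of the cube that are not thick for $I$ have measure at most $\eta$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat the condition on $h_+$. Let $E_i$ be the set of $p$ for which it fails and $h_+\in[i\eps,(i+1)\eps)$. At most $H/\eps+1$ of these sets are non-empty.

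Let $p\in E_i$ and $2\tau/c_1\le\rho\le\eps$. Apply \eqref{cork} at a point $(ue+p,h_+)\in O$ with $u\in I$. We obtain a ball in $O$ of radius $c_1\rho$, with heights in $(0,(i+2)\eps)$ and center $(u'e+p',y')$, where $u'\in I^+$. If $p''\in e^\perp$ and $|p''-p'|<c_1\rho/2$, then the vertical chord of this ball over $u'e+p''$ is longer than $2\tau$, so it contains a level. Therefore $p''\notin E_i$. If $k=1$, this shows that $E_i$ is empty once $\tau\le c_1\eps/2$.

If $k\ge2$, we have shown that $B(p,\rho)\cap e^\perp$ contains a ball of radius $c_1\rho/2$ disjoint from $E_i$. Hence there is an integer $b=b(k,c_1)$ such that every cube of side in $[8\tau/c_1,\eps]$, when cut into $b^{k-1}$ equal subcubes, has a subcube disjoint from $E_i$. The measure of $E_i$ in a unit cube is thus at most $(1-b^{1-k})^n$, where $n$ is the number of powers of $1/b$ in $[8\tau/c_1,\eps]$. This tends to 0 as $\tau\to0$.
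\end{proof}

\begin{proposition}\label{coercive}
For $f\in L^2(\nu)$ and $F$ as in \eqref{defF}, we have $N(F)\le C\cE(f)$. Consequently, the Fourier transform of $F$ satisfies
\begin{equation}\label{fourier}
\int_{|\kappa|>1/r}|\widehat F(\kappa)|^2d\kappa\le\frac{Cr^2}{\log(2+r)}\,\cE(f),\qquad r>0 .
\end{equation}
\end{proposition}

\begin{proof}
We use parameters $\eps$, $\eta\in(0,1)$ and $\Lambda\ge H+1$, to be chosen at the end. Take $\tau$ from Lemma \ref{thick} and put $\delta=\tau/(2\Lambda)$. In this proof $C$ does not depend on these parameters, while $C'$ may. When $e$ and $p$ are fixed we abbreviate $F(ue+p)$ to $F(u)$, and similarly for $\osc$.

The scales below $\Lambda$ contribute at most $C'\|\nabla F\|^2$ to $N(F)$. The rest of $N(F)$ equals
\begin{equation}\label{bigint}
\int_\Lambda^\infty\frac{d\ell}\ell\iiint\frac{|F(u+\ell)-F(u)|^2}{\ell^2}\,du\,dp\,de .
\end{equation}
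Put $I=[u-\ell,u+2\ell]$. We call $(\ell,u,p,e)$
\begin{itemize}
\item \emph{thin}, if $p$ is not thick for $I$;
\item \emph{porous}, if for some level $J_j$ the set $\cL_j$ meets $I^+$ but is at distance greater than $\delta\ell$ from some point of $I$;
\item \emph{good}, if it is neither thin nor porous.
\end{itemize}
We estimate the three corresponding parts of \eqref{bigint}.

\emph{Thin part.} Fix $\ell,u,e$. On each unit cube of $e^\perp$, bound the function $p\mapsto F(u+\ell)-F(u)$ by its supremum, and bound the supremum by the Sobolev norm of order $k$ on that cube. By Lemmas \ref{thick} and \ref{smooth}, the thin part is at most
\[
C\eta\sum_{|\iota|\le k}N(\partial^\iota F)\le C\eta N(F)+C\cE(f).
\]

\emph{Porous part.} Fix $e,p$ and one of the finitely many levels. Let $F^*$ be the Hardy--Littlewood maximal function of $u\mapsto F'(u)$. If $(\ell,u)$ is porous because of $J_j$, there is an interval of length $\delta\ell$ all of whose points $v$ satisfy
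\[
|v-u|\le3\ell,\qquad\delta\ell/2\le\dist(v,\cL_j)\le5\ell .
\]
For such $v$ we have $|F(u+\ell)-F(u)|\le8\ell F^*(v)$. So the integrand in \eqref{bigint} is at most
\[
\frac{64}{\delta\ell}\int_{|v-u|\le3\ell}F^*(v)^2\,\bone\{\delta\ell/2\le\dist(v,\cL_j)\le5\ell\}\,dv .
\]
Integrating against $du\,d\ell/\ell$ gives at most $C\delta^{-1}\log(10/\delta)\int F^*(v)^2dv$. By the maximal inequality, the porous part is at most $C'\|\nabla F\|^2$.

\emph{Good part.} Let $r=\ell/\Lambda\ge1$. Consider the chord of slope $1/r$ through $(ve+p,0)$, and let $\Delta(v)$ be the increment of $F$ along it. Since $ds\,dq=r^{-3}dr\,dv$,
\begin{equation}\label{Delta}
\int_1^\infty\frac{dr}r\iiint\frac{\Delta(v)^2}{r^2}\,dv\,dp\,de\le C\cE(F).
\end{equation}
Suppose that $(\ell,u,p,e)$ is good and $v\in[u,u+\ell]$. The part of the line with heights in $[-H-1,H+1]$ lies over $I$, so the chord cannot end below the height $h_+$. By thickness there is a level $J_j\subset(0,h_++2\eps]$ such that $\cL_j$ meets $I^+$. As there is no porosity, every point of $I$ is within $\delta\ell=r\tau/2$ of $\cL_j$. The line crosses $J_j$ over a subinterval of $I$ of length $r\tau$, so it meets $O$ there. Thus the chord ends at a height in $[h_+,h_++2\eps]$. The same argument applies to its lower end. Hence
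\[
\big|\Delta(v)-F(v+rh_+)+F(v-rh_-)\big|\le\osc_{2\eps r}(v+rh_+)+\osc_{2\eps r}(v-rh_-).
\]
The numbers $h_\pm$ do not depend on $v$, and
\[
\int_u^{u+\ell}\big(F(v+rh_+)-F(v-rh_-)\big)dv=\int_{-rh_-}^{rh_+}\big(F(u+\ell+t)-F(u+t)\big)dt .
\]
Dividing by $r(h_++h_-)\ge2wr$, we find
\[
|F(u+\ell)-F(u)|\le\frac Cr\int_I\big(|\Delta(v)|+\osc_{2\eps r}(v)\big)dv+\osc_{Hr}(u)+\osc_{Hr}(u+\ell).
\]
Square this, use the Cauchy--Schwarz inequality, divide by $\ell^2=\Lambda^2r^2$ and integrate. By \eqref{Delta} and Lemmas \ref{smooth} and \ref{osc}, the good part is at most
\[
C\cE(F)+C\int_1^\infty\big(\eps^2\beta_F(2\eps r)+\Lambda^{-2}\beta_F(Hr)\big)\frac{dr}r
\le C(\eps^2+\Lambda^{-2})N(F)+C'\cE(f).
\]

Altogether $N(F)\le C(\eta+\eps^2+\Lambda^{-2})N(F)+C'\cE(f)$. Choose $\eta,\eps,\Lambda$ so that the first coefficient is at most $1/2$. Since $N(F)<\infty$, the first claim follows.

For $|\kappa|\le1$ we have $\int\!\int_1^\infty|\exp(i\ell e\cdot\kappa)-1|^2\ell^{-3}d\ell\,de\ge c|\kappa|^2\log(1/|\kappa|)$. By Plancherel's theorem,
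\[
\int|\kappa|^2\log(2+1/|\kappa|)\,|\widehat F|^2d\kappa\le C\big(N(F)+\|\nabla F\|^2\big)\le C\cE(f).
\]
The weight is increasing in $|\kappa|$, which gives \eqref{fourier}.
\end{proof}

A step from the tip of a wall may have a much heavier tail than a typical step. The next lemma shows that such points do no harm. Let $\Psi(t)=\min(t^2,t^{1/2})$.

\begin{lemma}\label{trace}
For $a\ge2$ and $f\in L^2(\nu)$,
\[
\int f(z)^2\,\Psi\Big(\frac{|\bar z'-\bar z|}a\Big)\mu(dz,dz')\le C\frac{\log a}{a^2}\|f\|^2+C\cE(f).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{crofton}(i), $\E_z\Psi(|\bar\xi_1-\bar z|/a)\le C$. So Lemma \ref{smooth} allows us to replace $f$ by $F$ on the left. For a chord $\chi$ and $l=|\chi|\wedge a$,
\[
F(\chi^-)^2\le\frac2l\int_\chi F^2du+2l\int_\chi|\nabla F|^2du .
\]
The functions $\Psi_\pm(t)=\Psi(t/a)(t\wedge a)^{\pm1}$ are increasing. By \eqref{partition}, the integral with $F$ in place of $f$ is at most
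\[
C\int_\R\Big(\Psi_-\Big(\frac{2H}{|s|}\Big)\|F\|^2+\Psi_+\Big(\frac{2H}{|s|}\Big)\|\nabla F\|^2\Big)\frac{ds}{(1+s^2)^{3/2}} .
\]
Splitting at $|s|=2H/a$ gives the bound $Ca^{-2}(\log a)\|F\|^2+C\|\nabla F\|^2$. Now use Lemma \ref{smooth}.
\end{proof}

For $z\in\Gamma$ let $g_0^z$ be the density of the normalized restriction of $\nu$ to $\{z':|\bar z'-\bar z|\le2\}$. Put $g_t^z=P_tg_0^z$. These are probability densities bounded by $C$.

\begin{lemma}\label{nash}
For all $z\in\Gamma$ and $t\ge0$,
\[
\|g_t^z\|^2\le Ca(t)^{-k},\qquad\int|\bar z'-\bar z|^{1/4}g_t^z(z')\,\nu(dz')\le Ca(t)^{1/4}.
\]
\end{lemma}

\begin{proof}
We drop the superscript $z$. For $t\ge4$ we have $\sqrt2\,a(t)\le a(2t)\le2a(t)$.

(i) Lemma \ref{smooth} and \eqref{fourier} give the Nash inequality
\[
\|f\|^2\le C\frac{r^2}{\log r}\cE(f)+Cr^{-k}\|f\|_{L^1(\nu)}^2,\qquad r\ge2 .
\]
Since $\frac d{dt}\|g_t\|^2=-2\cE(g_t)$, it follows that
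\[
\|g_{2t}\|^2\le\exp(-ct\,r^{-2}\log r)\,\|g_t\|^2+Cr^{-k}.
\]
Take $r=ba(t)$ with a small constant $b$. For large $t$ we have $tr^{-2}\log r\ge1/(4b^2)$, so we can make the exponential smaller than $2^{-k-1}$. Then $a(2t)^k\|g_{2t}\|^2\le\frac12a(t)^k\|g_t\|^2+C$ for large $t$. The first bound follows by iteration.

(ii) Let $\phi_a(z')=(1+|\bar z'-\bar z|/a)^{1/4}$ and
\[
M_a(t)=\int\phi_ag_t\,d\nu,\qquad\cH(t)=-\int g_t\log g_t\,d\nu .
\]
By Lemma \ref{crofton}(i), $K|\phi_a-\phi_a(z')|(z')\le C$ for all regular $z'$ and $a\ge2$. So $M_a(t)\le C(1+t)$. Jensen's inequality and part (i) give
\begin{equation}\label{entlow}
\cH(t)\ge-\log\|g_t\|^2\ge k\log a(t)-C .
\end{equation}
By \eqref{area}, $\int\phi_a^{-4(k+1)}d\nu\le Ca^k$. The relative entropy of $g_t$ with respect to the probability density proportional to $\phi_a^{-4(k+1)}$ is non-negative. Using Jensen's inequality again,
\begin{equation}\label{entup}
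\cH(t)\le k\log a+C+4(k+1)\log M_a(t),\qquad a\ge2 .
\end{equation}
We also have
\begin{equation}\label{dissip}
4\int_t^{2t}\cE(\sqrt{g_s})\,ds\le\cH(2t)-\cH(t).
\end{equation}
To see this, differentiate $\int\!\int_0^{g_s}\log(v+\eta)\,dv\,d\nu$ in $s$ and use $(x-y)(\log x-\log y)\ge4(\sqrt x-\sqrt y)^2$. Then let $\eta\downarrow0$, using monotone convergence and Fatou's lemma.

Now fix $t\ge4$ and $a=a(t)$. We have $(\nabla_\chi\phi_a)^2\le\Psi(|\chi|/a)$ and $M_a'(s)=-\cE(g_s,\phi_a)$. Factor $\nabla_\chi g_s$ as $\nabla_\chi\sqrt{g_s}$ times the sum of the values of $\sqrt{g_s}$ at $\chi^\pm$. The Cauchy--Schwarz inequality and Lemma \ref{trace}, applied to $\sqrt{g_s}$, give
\[
|M_a'(s)|\le C\cE(\sqrt{g_s})+C\int g_s(z')\Psi\Big(\frac{|\bar z''-\bar z'|}{a}\Big)\mu(dz',dz'')\le C\cE(\sqrt{g_s})+\frac Ct .
\]
Integrating over $[t,2t]$ and using \eqref{entlow}--\eqref{dissip},
\[
M_a(2t)\le M_a(t)+C+C\log M_a(2t)\le M_a(t)+C+\tfrac1{50}M_a(2t).
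\]
Since $M_{a(2t)}(2t)\le1+2^{-1/8}M_{a}(2t)$, we obtain $M_{a(2t)}(2t)\le0.94\,M_{a(t)}(t)+C$. Hence $M_{a(t)}(t)$ is bounded, which is the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
By \textbf{H3} and \eqref{area}, we can write $P_1=c_2Q+(1-c_2)Q'$ on the regular points. Here $c_2\in(0,1)$ is a constant, $Q(z,\cdot)=g_0^z\nu$, and $Q'$ is a Markov kernel.

(i) Let $G(t)=\sup_z\E_z|\bar Z_t-\bar z|^{1/4}$. Lemma \ref{crofton}(i) gives $G(t)\le Ct$. For $t\ge1$, Lemma \ref{nash} and the subadditivity of $|\cdot|^{1/4}$ give
\[
G(t)\le Ca(t)^{1/4}+G(1)+(1-c_2)G(t-1).
\]
The claim follows by iteration.

(ii) With $n=\lfloor t/2\rfloor$,
\[
P_t=\sum_{j=0}^{n-1}c_2(1-c_2)^j(Q')^jQP_{t-j-1}+(1-c_2)^n(Q')^nP_{t-n}.
\]
The sum, evaluated at $z$, is a mixture of total weight at most 1 of the measures $g_s^{z'}\nu$ with $s\ge t/2$. Apply Lemma \ref{nash}.
\end{proof}

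\section{Reflections in a random channel: model and results}\label{sec4}

Let $(\Omega,\mathcal F,\bP)$ be a probability space with a measurable, measure preserving, ergodic action $(\theta_x)_{x\in\R^k}$. We let the channel depend on $\omega\in\Omega$ and assume the following.

\begin{enumerate}
\item[\textbf{H4}:] The map $(\omega,z)\mapsto\bone_{D_\omega}(z)$ is measurable, and $D_{\theta_x\omega}=D_\omega-(x,0)$. Almost surely $D_\omega$ satisfies \textbf{H1}--\textbf{H3}, with non-random constants.
\end{enumerate}

A \emph{corridor} is a maximal slab $\R^k\times J\subset D_\omega$, where $J$ is an open interval. Its width is the length of $J$. By Lemma \ref{corridors} below, the corridors are non-random and finite in number. Let $w_1,\dots,w_j$ be their widths, and put
\[
W=\sum_{i=1}^jw_i^2,\qquad A=\bE\,\big|D_\omega\cap([0,1]^k\times\R)\big|,\qquad S=\bE\,\nu_\omega([0,1]^k\times\R).
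\]
Let $X_t$ be the position of the ray at time $t$. Thus $X$ moves from $\xi_{n-1}$ to $\xi_n$ along a segment and arrives at time $\cT_n=\sum_{i=1}^n|\xi_i-\xi_{i-1}|$. Let $B$ be standard Brownian motion in $\R^k$.

\begin{theorem}\label{main}
Assume \textbf{H4}. For $\bP$-almost every $\omega$ and every regular starting point, as $n\to\infty$,
\[
\Big\{\frac{\bar\xi_{\lfloor nt\rfloor}}{\sqrt{n\log n}},\,t\ge0\Big\}\Longrightarrow\sqrt{\frac WS}\,B,
\qquad
\Big\{\frac{\bar X_{nt}}{\sqrt{n\log n}},\,t\ge0\Big\}\Longrightarrow\sigma B
\]
in law in the Skorokhod topology, where
\[
\sigma^2=\frac{\gamma}{|\Sp^k|}\,\frac WA .
\]
\end{theorem}

\begin{remark}
(i) The ratio $\gamma/|\Sp^k|$ equals $1/\pi$ for $k=1$ and $1/4$ for $k=2$.

(ii) If $D_\omega$ almost surely contains some horizontal slab, then by ergodicity \textbf{H2} holds after a non-random vertical shift. In view of Remark \ref{rem}(iii), the theorem applies to every planar tube of \cite{CPSV10} that contains a strip. Periodic and quasi-periodic channels are included by means of a random shift.

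(iii) Channels without a corridor are not covered. Some of them also have steps with infinite variance, and we make no claim about these.
\end{remark}

\section{Reflections in a random channel: proofs}\label{sec5}

We use the ergodic theorem in the following form \cite[Thm.~7.2]{JKO}: if $h(x)=h_0(\theta_x\omega)$ with $h_0$ bounded, then almost surely $h(R\,\cdot)\to\bE h_0$ weakly in $L^2_{\rm loc}(\R^k)$ as $R\to\infty$.

Let $U$ be the set of heights of interior points of $O$. For $\rho>0$, let $\Xi_\rho(z,e)=1$ if $D$ contains a closed segment that starts at $z$ and has horizontal displacement $\rho e$, and let $\Xi_\rho(z,e)=0$ otherwise. Define the bounded stationary field
\[
\Xi_\rho(x)=\int_{\Sp^{k-1}}\int_U\Xi_\rho((x,y),e)\,dy\,de .
\]

\begin{lemma}\label{corridors}
(i) The set $U$ and the corridors are almost surely non-random. There are finitely many corridors, at mutual distances at least some $h_0>0$. Up to finitely many points, $U$ is the set of heights outside the corridors.

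(ii) $\bE\,\Xi_\rho(0)\to0$ as $\rho\to\infty$.
\end{lemma}

\begin{proof}
(i) The open set $U$ is shift invariant and is determined by the compact rational intervals that it contains. So it is non-random. By the cone property, all its components have length at least some $h_0>0$. As $U\supset\{|y|>H\}$, the set $\R\setminus U$ is a finite union of points and compact intervals. Since $O$ is the closure of its interior, the corridors correspond to the interiors of these intervals.

(ii) Fix $y\in U$ and let $h(x)$ be the indicator that $(x,y)$ is an interior point of $O$. This stationary field has a positive mean. By ergodicity, the spectral measure of $h-\bE h$ has no atom at 0. By Fubini's theorem, it gives no mass to $e^\perp$ for almost every $e$. For such $e$ we have $t^{-1}\int_0^th(ue)\,du\to\bE h>0$ in $L^2(\bP)$. So almost surely the half-line $\{(ue,y):u>0\}$ meets the interior of $O$. A segment in $D$ of horizontal length $\rho$ has slope at most $2H/\rho$. Therefore $\Xi_\rho((0,y),e)=0$ for large $\rho$, and dominated convergence applies.
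\end{proof}

The field $m$ in \eqref{defF} is stationary with mean $S$. From now on, $\omega$ belongs to the event of probability 1 on which Lemma \ref{corridors}(i) holds and the ergodic theorem holds for $m$ and for $\Xi_\rho$, $\rho=1,2,\dots$. For a function $\varphi$ on $\R^k$ we write $\varphi_R(x)=\varphi(x/R)$, and we set
\[
T=R^2/\log R .
\]

The next proposition replaces the pointwise computation of drift and variance in \cite{BG}.

\begin{proposition}\label{generator}
Let $\varphi\in C_c^\infty(\R^k)$ and $\psi=\Delta\varphi$. There are numbers $\delta_R\to0$ such that for all large $R$ and all $f\in L^2(\nu)$,
\[
\Big|T\cE(f,\varphi_R)+\frac WS\int f\psi_R\,d\nu\Big|\le\delta_RR^{k/2}\big(\|f\|^2+T\cE(f)\big)^{1/2}.
\]
\end{proposition}

\begin{proof}
Let $V=R^k/T=R^{k-2}\log R$. By homogeneity we may assume that $\|f\|^2\le R^k$ and $\cE(f)\le V$, and we must show that the left side is $o(R^k)$. Constants may now depend on $\varphi$ and the corridors. All estimates are uniform in $f$. Lemma \ref{smooth} and Proposition \ref{coercive} give
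\begin{equation}\label{Fbounds}
\|F\|^2\le CR^k,\qquad\int(f-F)^2d\nu+\cE(F)+\|\nabla F\|^2+N(F)\le CV .
\end{equation}

\emph{Step 1: only grazing flights matter.} For a symmetric set $\Sigma$ of slopes, let $\cE_\Sigma$ be the part of $\cE$ coming from lines with $s\in\Sigma$. The Cauchy--Schwarz inequality on each chord and \eqref{partition} give
\[
\cE_\Sigma(\varphi_R)\le C\|\nabla\varphi_R\|^2\int_\Sigma\frac{ds}{|s|(1+s^2)^{3/2}},\qquad\|\nabla\varphi_R\|^2=CR^{k-2}.
\]
On any line, $\sum_\chi(\nabla_\chi\varphi_R)^2\le C$, because $\varphi_R$ has bounded variation along the line. If $|s|<1/R$, this sum vanishes unless $|p|\le CR$ and $|q|\le C$. So such slopes contribute $O(R^{k-2})$ to $\cE(\varphi_R)$. From now on let
\[
\Sigma=\{s:\log R\le r\le R\},\qquad r=1/|s| .
\]
We have shown that $\cE_\Sigma(\varphi_R)\le CV$ and $\cE_{\R\setminus\Sigma}(\varphi_R)=o(V)$. By Lemma \ref{crofton},
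\[
\cE_\Sigma(f-F)\le\frac C{\log R}\int(f-F)^2d\nu=o(V).
\]
Hence $\cE(f,\varphi_R)=\cE_\Sigma(F,\varphi_R)+o(V)$.

\emph{Step 2: only the corridors matter.} The intersection of a line with a corridor will be called a \emph{passage}. Let $\cE'$ be defined like $\cE_\Sigma$, with passages in place of chords. For given $e$ and $s$, a passage through the $i$-th corridor has horizontal displacement $w_ire$. The horizontal position $x$ of either of its endpoints determines the line, and $dp\,dq=dx/r$. Therefore, for $G=F$ and for $G=\varphi_R$, and large $R$,
\[
\cE'(G)\le C\sum_i\int_{\log R}^R\alpha_G(w_ir)\frac{dr}r\le CV .
\]
We used \eqref{Fbounds} for $F$ and the first part of Lemma \ref{osc} for $\varphi_R$.

Fix $\eps\in(0,h_0)$. The \emph{excess} of a chord is the horizontal length of its part outside the corridors. We divide the chords into three classes.

(a) \emph{Chords with excess at most $\eps r$ that meet a corridor.} As $\eps<h_0$, such a chord $\chi$ contains exactly one passage $\chi'$. The endpoints of $\chi$ are within horizontal distance $\eps r$ of those of $\chi'$. So $|\nabla_\chi G-\nabla_{\chi'}G|$ is at most the sum of the values of $\osc_{\eps r}$ at the endpoints of $\chi'$. For $G=F$ or $\varphi_R$, once $\eps\log R\ge1$, Lemma \ref{osc} gives
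\[
\int_{s\in\Sigma}\sum_{\chi\text{ in (a)}}(\nabla_\chi G-\nabla_{\chi'}G)^2d\lambda\le C\eps^2\int_{\log R}^R\beta_G(\eps r)\frac{dr}r\le C\eps^2V .
\]

(b) \emph{Chords with excess at most $\eps r$ that meet no corridor.} Here $|\chi|\le\eps r$, so $(\nabla_\chi\varphi_R)^2\le\eps r\int_\chi|\nabla\varphi_R|^2du$. By \eqref{partition}, these chords contribute at most $C\eps V$ to $\cE_\Sigma(\varphi_R)$.

(c) \emph{Chords with excess greater than $\eps r$.} Fix an integer $\rho$ and let $\eps\log R>2\rho$. Then $\Xi_\rho(z,e)+\Xi_\rho(z,-e)\ge1$ at every point $z$ of such a chord. Since $|\chi|\le2Hr$,
\[
(\nabla_\chi\varphi_R)^2+\sum_{\chi'\subset\chi}(\nabla_{\chi'}\varphi_R)^2\le\frac{Cr^2}{R^2}
\le\frac{Cr}{\eps R^2}\int_\chi\bone_U(y)\big(\Xi_\rho(z,e)+\Xi_\rho(z,-e)\big)du .
\]
The left side vanishes unless $\chi$ lies over $\{|x|\le CR\}$, because $r\le R$. By \eqref{partition}, these chords and their passages contribute at most
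\[
\frac{C\log R}{\eps R^2}\int_{|x|\le CR}\Xi_\rho(x)\,dx=\frac{CV}\eps\big(\bE\,\Xi_\rho(0)+o(1)\big)
\]
to $\cE_\Sigma(\varphi_R)+\cE'(\varphi_R)$. As $\rho$ is arbitrary, Lemma \ref{corridors}(ii) shows that the contribution is $o(V)$.

Every passage lies in a chord of class (a) or (c). Both $\cE_\Sigma$ and $\cE'$ are at most $CV$ on $F$ and on $\varphi_R$. The Cauchy--Schwarz inequality now gives $|\cE_\Sigma(F,\varphi_R)-\cE'(F,\varphi_R)|\le C\sqrt\eps\,V+o(V)$. Since $\eps$ is arbitrary,
\[
\cE(f,\varphi_R)=\cE'(F,\varphi_R)+o(V).
\]

\emph{Step 3: the contribution of the corridors.} On $\Sigma$ the factor $(1+s^2)^{-(k+2)/2}$ tends to 1 uniformly, so dropping it changes $\cE'(F,\varphi_R)$ by $o(V)$. The two signs of $s$ contribute equally. After a translation in $x$, we find that $\cE'(F,\varphi_R)$ equals, up to $o(V)$,
\[
\frac1\gamma\sum_i\int_{\log R}^R\frac{dr}{r^3}\int F(x)\int_{\Sp^{k-1}}\big(2\varphi_R(x)-\varphi_R(x+w_ire)-\varphi_R(x-w_ire)\big)de\,dx .
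\]
We have $\int e\otimes e\,de=\gamma\,\mathrm{Id}$. By Taylor's formula the inner integral equals
\[
-\gamma w_i^2r^2R^{-2}\psi_R(x)+O(r^4R^{-4})\bone\{|x|\le CR\}.
\]
The error term contributes $O(R^{k/2-2}\|F\|)=o(V)$. Also $\int F\psi_R\,dx=O(R^k)$ and $\log(R/\log R)\sim\log R$. Therefore
\begin{equation}\label{step3}
T\cE(f,\varphi_R)=-W\int F\psi_R\,dx+o(R^k).
\end{equation}

\emph{Step 4: return to the boundary.} By \eqref{defF} and the smoothness of $\psi$,
\[
\int f\psi_R\,d\nu=\int mF\psi_R\,dx+O(R^{k-1}).
\]
In view of \eqref{step3}, it remains to show that
\begin{equation}\label{step4}
\int(m(Rx)-S)F(Rx)\psi(x)\,dx\to0
\end{equation}
along any sequence $R\to\infty$, with $f$ depending on $R$. The functions $F(R\,\cdot)$ are bounded in $L^2(\R^k)$. By \eqref{fourier}, the squared $L^2$ norm of their Fourier transforms on $\{|\kappa|>b\}$ is at most
\[
\frac{C\log R}{b^2\log(2+R/b)},
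\]
which tends to $Cb^{-2}$. So the sequence is precompact in $L^2_{\rm loc}$. Since $m(R\,\cdot)-S$ is bounded and tends weakly to 0, \eqref{step4} follows.
\end{proof}

The last lemma converts the number of reflections into time. It uses the environment seen from the particle, as in \cite{CPSV10}.

\begin{lemma}\label{lln}
For $\bP$-almost every $\omega$ and every regular $z$, $\P_z$-almost surely,
\[
\frac{\cT_n}n\to\ell_*:=\frac{|\Sp^k|A}{\gamma S}.
\]
\end{lemma}

\begin{proof}
Choose $(\omega,\xi_0)$ with law $S^{-1}\bone\{\bar z\in[0,1]^k\}\nu_\omega(dz)\bP(d\omega)$. Let $\eta_n$ be the pair consisting of $\theta_{\bar\xi_n}\omega$ and the height of $\xi_n$. Consider an integral $\bE\int G\,d\mu$, where $G$ is unchanged by a simultaneous shift of $\omega,z,z'$. By stationarity, restricting it to $\bar z\in[0,1]^k$ gives the same value as restricting it to $\bar z'\in[0,1]^k$, or to a point chosen uniformly on the chord lying over $[0,1]^k$.

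Together with the symmetry of $\mu$, the first of these identities shows that $(\eta_n)$ is a stationary reversible Markov chain. Hence $(\eta_n,\xi_{n+1}-\xi_n)$ is a stationary Markov chain. The indicator of an invariant event for it is almost surely of the form $h(\eta_0)$, with $h(\eta_1)=h(\eta_0)$. By \textbf{H3}, the function $z\mapsto h(\theta_{\bar z}\omega,y)$ is then $\nu_\omega$-a.e.\ constant. The constant is a shift invariant function of $\omega$, so the chain is ergodic.

By the second identity, $S$ times the mean of $|\xi_1-\xi_0|$ is the expected $\mu$-integral of the length of the part of the chord over $[0,1]^k$. The chords of any given direction partition $D$, so this equals $\gamma^{-1}|\Sp^k|A$.

Birkhoff's theorem and stationarity give the claim for almost every $\omega$ and $\nu_\omega$-a.e.\ $z$. It extends to all regular $z$ because the law of $\xi_1$ is absolutely continuous.
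\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Y^R_t=\bar Z_{tT}/R$. We first show that $Y^R$ converges in law to $\sqrt{2W/S}\,B$.

For fixed $t>0$ we have $a(tT)/R\to\sqrt{2t}$. So Theorem \ref{fixed}(i) gives
\begin{equation}\label{short}
\limsup_{R\to\infty}\ \sup_{s\le t}\ \sup_z\ \E_z|Y^R_s-Y^R_0|^{1/4}\le Ct^{1/8},
\end{equation}
where $z$ ranges over the regular points. Thus each $Y^R_t$ is tight. By the strong Markov property, the increments of $Y^R$ over vanishing time intervals that begin at stopping times tend to 0 in probability. By Aldous' criterion \cite{Aldous}, these two facts imply that $Y^R$ is tight in the Skorokhod space along any sequence $R\to\infty$.

For $\varphi\in C_c^\infty(\R^k)$ and $\psi=\Delta\varphi$, put
\[
\mathcal M^R_{s,t}=\varphi(Y^R_t)-\varphi(Y^R_s)-\frac WS\int_s^t\psi(Y^R_u)\,du .
\]
We claim that for each $t>0$,
\begin{equation}\label{mp}
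\lim_{R\to\infty}\sup_z|\E_z\mathcal M^R_{0,t}|=0 .
\end{equation}
Fix $\delta\in(0,t\wedge1)$. By \eqref{short}, $\limsup_R\sup_z|\E_z\mathcal M^R_{0,\delta}|\le C\delta^{1/8}$. By Theorem \ref{fixed}(ii), the law of $Z_{\delta T}$ is $g\nu$ plus a measure of mass $o(1)$, where $\|g\|^2\le C_\delta R^{-k}$. With $f_s=P_{sT}g$,
\[
\E_z\mathcal M^R_{\delta,t}=-\int_0^{t-\delta}\Big(T\cE(f_s,\varphi_R)+\frac WS\int f_s\psi_R\,d\nu\Big)ds+o(1).
\]
We have $\|f_s\|\le\|g\|$ and $\int_0^\infty T\cE(f_s)\,ds\le\|g\|^2/2$. By Proposition \ref{generator}, the right side tends to 0 uniformly in $z$. Letting $\delta\to0$ proves \eqref{mp}.

By the Markov property and \eqref{mp}, the conditional expectation of $\mathcal M^R_{s,t}$ given the past up to time $s$ tends to 0 uniformly. Hence every limit point of $Y^R$ starts at 0 and solves the martingale problem for $(W/S)\Delta$ on $C_c^\infty(\R^k)$. This problem has a unique solution in the Skorokhod space \cite[Ch.~4, Thm.~4.1]{EK}, namely $\sqrt{2W/S}\,B$.

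Given a large $n$, choose $R$ with $T=n$. Then $n\log n\sim2R^2$, so $\bar Z_{nt}/\sqrt{n\log n}$ converges to $\sqrt{W/S}\,B$. The limit is continuous, and the jump times of $Z$ obey the law of large numbers. This gives the assertion about $\xi$.

Finally, let $\mathcal N(t)=\max\{i:\cT_i\le t\}$. By Lemma \ref{lln}, $\mathcal N(nt)/n\to t/\ell_*$ almost surely, uniformly on compact sets. The point $X_{nt}$ lies on the segment from $\xi_{\mathcal N(nt)}$ to $\xi_{\mathcal N(nt)+1}$. The largest rescaled step on a compact time interval tends to 0 in probability, again because the limit is continuous. So $\bar X_{nt}/\sqrt{n\log n}$ converges to Brownian motion with variance
\[
\frac W{S\ell_*}=\frac{\gamma W}{|\Sp^k|A}=\sigma^2 .\qedhere
\]
\end{proof}

\end{document}
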